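\documentclass[12pt,oneside,reqno]{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ol}{\overline}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\numberwithin{theo}{subsection}
\newtheorem{theox}{Theorem}
\renewcommand{\thetheox}{\Alph{theox}}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{subsection}

\title{The quadric and the spectral norm over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

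\begin{document}

\maketitle

\begin{abstract}
Kawamoto and Shelukhin proved that the spectral norm on $\Ham(\C P^n)$, $n>1$, is unbounded over $\Z$, and also over $\Z/14$ when $n=2$. We give a short proof. We compute one spectral invariant of an explicit Hamiltonian without short non-constant orbits, that of the class of the quadric, and apply the triangle inequality to the powers of this class. No Lagrangian torus, superpotential, quasimorphism or relative symplectic cohomology is needed. The same argument works for all $n>1$ over $\Z/m$, whenever $m$ is even and not a power of two.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context}

Floer homology attaches a real number, called a spectral invariant, to a Hamiltonian and a quantum homology class \cite{Vit92,Sch00,Oh05a}. This number depends on the ring of coefficients. Kawamoto and Shelukhin \cite{KS} discovered that on complex projective space the dependence is strong enough to change the large-scale geometry of the Hamiltonian diffeomorphism group. The purpose of this note is to give a short proof of their theorem.

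\subsection{Spectral norm over $\Z$}\label{sec:main}

Let $M=\C P^n$, with the Fubini--Study form $\omega$ for which a line has area $1$. Write $c_R(G,b)$ for the spectral invariant of a Hamiltonian $G$ and a class $b$ over a ring $R$. The \emph{spectral norm} is given by
\[
\gamma_R(G)=c_R(G,[M])+c_R(\ol G,[M]),\qquad \gamma_R(\phi)=\inf_{\phi_G=\phi}\gamma_R(G),
\]
where $\ol G$ generates the inverse of the isotopy of $G$. Over a field it never exceeds $1$ \cite{EP03}. The result we reprove is the following.

\begin{theox}[{\cite[Theorem A]{KS}}]\label{thm:main}
The norm $\gamma_\Z$ is unbounded on $\Ham(\C P^n)$ for every $n>1$, and the norm $\gamma_{\Z/14}$ is unbounded on $\Ham(\C P^2)$.
\end{theox}

We obtain it from an explicit estimate. Consider the function
\[
F([z])=\tfrac12\sqrt{1-|z_0^2+\dots+z_n^2|^2},\qquad |z|=1 .
\]
It takes its minimum $0$ exactly on $L=\R P^n$, and its maximum $\frac12$ exactly on the quadric $Q=\{z_0^2+\dots+z_n^2=0\}$. Given $0<a<\frac12$, set
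\begin{equation}\label{eq:H}
H=-f(F),\qquad f(r)=\sqrt{\eps^2+r^2}-\eps,
\end{equation}
where $\eps>0$ is chosen so that $f(\frac12)=a$. The function $H$ is smooth, because $F^2$ is. It equals $0$ on $L$ and $-a$ on $Q$.

\begin{theox}\label{thm:growth}
Let $n>1$, and let $R=\Z$, or $R=\Z/m$ with $m$ even and not a power of $2$. Then for every integer $k\geq1$,
\[
\gamma_R(\phi_H^k)\geq k\Big(a-\frac1{n+1}\Big)-1 .
\]
\end{theox}

Theorem \ref{thm:main} follows by taking $a>\frac13$ and $R=\Z$ or $\Z/14$.

\subsection{Strategy and earlier work}

We know of two earlier proofs, and both find a heavy set disjoint from $\R P^n$. In \cite{KS} this set is a Chekanov-type torus. That proof uses the tori of Chanda--Hirschi--Wang \cite{CHW} and their superpotentials, a disjointness argument, and the Entov--Polterovich quasimorphisms. The statement over $\Z/14$ needs a further Floer computation in characteristic $7$. Recently Jo and Kang \cite{JK} used circle bundles around the quadric instead. They compute the relative symplectic cohomology of these hypersurfaces and apply the heaviness criterion of \cite{MSV24}. Their work gives much more, including infinite-dimensional quasi-flats for many manifolds.

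Here no second heavy set is constructed. Since $H$ has no short non-constant orbits, the spectral invariant of $[Q]$ is the one predicted by Morse theory, namely $-a$. Each factor of $[Q]$ in a quantum product therefore gains $a$, which is almost $\frac12$. It costs only $\frac1{n+1}$, because the $(n+1)$-st power of the hyperplane class comes from a line. As $[Q]$ is twice the hyperplane class, its powers are non-zero as long as $2$ is not nilpotent. This makes $c_R(-kH,[M])$ grow linearly. It remains to see that the other half of the norm is non-negative. For that we reduce modulo $2$ and use the classical rigidity of $\R P^n$, just as in \cite{KS}.

Several ideas come from elsewhere. The function $F$ is the radial coordinate of Biran's decomposition \cite{Bir01}. Computing spectral invariants of slow Hamiltonians by deformation is a standard technique; see \cite{Sch00,Oh05b}. The role of $[Q]$ imitates that of an extremal fixed component in the Seidel element of a circle action \cite{MT06}. The threshold $\frac1{n+1}$ corresponds to the critical radius of \cite{BSV22,JK}. The conjectures of \cite{BSV22} relate the skeleton to quantum multiplication by the divisor, and the divisibility of the divisor class is central in \cite{JK}.

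\section{Preliminaries}

\subsection{Conventions and notation}

Throughout, $n>1$, rings are commutative and unital, and homology classes are homogeneous. The quantum homology of $M$ is $H_*(M;R)\otimes R[T,T^{-1}]$ with $\deg T=2n+2$. (Completing in $T$ does not affect homogeneous classes.) Its unit is $[M]$, and the hyperplane class $u$ satisfies
\[
u^j=[\C P^{n-j}]\quad(0\leq j\leq n),\qquad u^{n+1}=T^{-1}[M].
\]
In this notation $[Q]=2u$.

Hamiltonians form a group under $(G\#G')_t=G_t+G'_t\circ(\phi_G^t)^{-1}$, which corresponds to composing isotopies. The inverse of $G$ is $\ol G_t=-G_t\circ\phi_G^t$. If $G$ is autonomous, its $k$-th power is $kG$ and $\ol G=-G$.

\subsection{Spectral invariant theory}

Let $G$ be non-degenerate. The Floer complex $CF_*(G;R)=CF_*(G;\Z)\otimes R$ is generated by capped one-periodic orbits $(x,w)$, finitely many in each degree. The action of such an orbit is $\int_0^1G_t(x(t))\,dt-\int w^*\omega$. The PSS isomorphism identifies Floer homology with quantum homology. For a class $b\neq0$, the number $c_R(G,b)$ is the least level of a cycle representing $b$, where the level of a chain is the largest action occurring in it. The definition extends to all $G$ by continuity.

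We use the following standard properties, valid over any ring; see \cite{PSS96,Sch00,Oh05a} and \cite[Chapter 12]{MS12}.

\begin{enumerate}
\item[(S1)] \emph{Continuity.} $c_R(G,b)-c_R(G',b)\leq\int_0^1\max_M(G_t-G'_t)\,dt$.

\item[(S2)] \emph{Normalization.} $c_R(0,T^lb)=l$ for $0\neq b\in H_*(M;R)$. In particular,
\[
c_R(0,\lambda u^j)=-\Big\lfloor\frac j{n+1}\Big\rfloor\geq-\frac j{n+1}\qquad(0\neq\lambda\in R,\ j\geq0).
\]

\item[(S3)] \emph{Spectrality.} $c_R(G,b)$ is the action of a capped one-periodic orbit of $G$.

\item[(S4)] \emph{Triangle inequality.} $c_R(G\#G',b*b')\leq c_R(G,b)+c_R(G',b')$ if $b*b'\neq0$.

\item[(S5)] \emph{Small Morse functions.} Let $g$ be a Morse function, and let $0\neq b\in H_*(M;R)$ be represented by a cycle in $\{g<0\}$. Then $c_R(sg,b)<0$ for all small $s>0$.
\end{enumerate}

Property (S5) holds because, for small $s$, the Floer complex of $sg$ is its Morse complex tensored with $R[T,T^{-1}]$, and the action of a trivially capped critical point is its critical value \cite{Flo89,HS95,PSS96}.

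We also quote two classical theorems about field coefficients.

\begin{theo}[\cite{EP03}]\label{thm:field}
Every Hamiltonian $G$ on $\C P^n$ satisfies $\gamma_\C(G)\leq1$.
\end{theo}

\begin{theo}[\cite{BC09,EP09,LZ18}]\label{thm:RP}
Every autonomous Hamiltonian $G$ on $\C P^n$ satisfies $c_{\F_2}(G,[M])\geq\min_{\R P^n}G$.
\end{theo}

The second theorem goes back to an argument of Albers \cite{Alb05}. In this form it can be read off from \cite[Sections 1.1 and 1.3]{LZ18}. There, for a closed connected monotone Lagrangian $L$ with minimal Maslov number at least $2$ and non-zero quantum homology, the Lagrangian control and module properties give $\min_LG\leq\ell_+(G)\leq c(G,[M])$, where $\ell_+$ is the Lagrangian spectral invariant of the unit. These hypotheses hold for $\R P^n$ over $\F_2$ \cite{Oh93,BC09}.

\section{Proofs}

\subsection{Proofs for Section \ref{sec:main}}

Let $R$ be as in Theorem \ref{thm:growth}. Then $R$ maps onto $\F_2$, and $2^k\neq0$ in $R$ for every $k$. We need two statements, which are proved in Sections \ref{sec:quadric} and \ref{sec:loops}.

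\begin{prop}\label{prop:quadric}
The Hamiltonian \eqref{eq:H} satisfies $c_R(H,[Q])=-a$.
\end{prop}

\begin{prop}\label{prop:loop}
If $\phi_P=\id$, then $\gamma_R(P)\leq1$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
The class $[Q]^k=2^ku^k$ is non-zero. By (S4) and Proposition \ref{prop:quadric},
\begin{equation}\label{eq:power}
c_R(kH,[Q]^k)\leq-ka .
\end{equation}
Apply (S4) once more, to $(-kH)\#(kH)=0$, and use (S2):
\begin{equation}\label{eq:minus}
c_R(-kH,[M])\geq c_R(0,[Q]^k)-c_R(kH,[Q]^k)\geq k\Big(a-\frac1{n+1}\Big).
\end{equation}
Next, reduction modulo $2$ takes a Floer cycle representing $[M]$ over $R$ to one representing $[M]$ over $\F_2$, and cannot raise its level. Hence $c_R(\,\cdot\,,[M])\geq c_{\F_2}(\,\cdot\,,[M])$. Since $H$ vanishes on $\R P^n$, Theorem \ref{thm:RP} gives
\begin{equation}\label{eq:plus}
c_R(kH,[M])\geq c_{\F_2}(kH,[M])\geq0 .
\end{equation}
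Adding \eqref{eq:minus} and \eqref{eq:plus}, we obtain $\gamma_R(kH)\geq k(a-\frac1{n+1})$.

Finally, let $G$ be any Hamiltonian with $\phi_G=\phi_H^k$. Then $kH=G\#P$ with $\phi_P=\id$. By (S4) and Proposition \ref{prop:loop},
\[
\gamma_R(kH)\leq\gamma_R(G)+\gamma_R(P)\leq\gamma_R(G)+1 .
\]
Taking the infimum over $G$ completes the proof.
\end{proof}

\begin{remark}
Inequality \eqref{eq:minus} uses that $2$ is not nilpotent in $R$, and \eqref{eq:plus} uses that it is not invertible. No field has both properties, in agreement with the boundedness of the norm over fields.
\end{remark}

\subsection{The spectral invariant of the quadric}\label{sec:quadric}

\begin{lemma}\label{lem:period}
On $M\setminus(L\cup Q)$, every orbit of $F$ has minimal period $1$.
\end{lemma}

\begin{proof}
The manifold $(M,\omega)$ is the reduction of $(\C^{n+1},\frac1\pi\sum dx_j\wedge dy_j)$ at the unit sphere. With $z=x+iy$, the function $F$ is induced by the circle-invariant function
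\[
\widetilde F=\tfrac12\sqrt{|z|^4-\big|\textstyle\sum z_j^2\big|^2}=\sqrt{|x|^2|y|^2-\langle x,y\rangle^2}.
\]
A point outside $L\cup Q$ has a unit representative with $\sum z_j^2>0$. This representative has the form $z=pe_1+iqe_2$, where $e_1,e_2\in\R^{n+1}$ are orthonormal and $p>q>0$. At such a point $\nabla_x\widetilde F=qe_1$ and $\nabla_y\widetilde F=pe_2$. So, up to the direction of time, Hamilton's equations read $\dot x=\pi pe_2$ and $\dot y=-\pi qe_1$. Their solution is
\begin{equation}\label{eq:orbit}
z(t)=pe_1(t)+iqe_2(t),
\end{equation}
where $(e_1(t),e_2(t))$ is the frame $(e_1,e_2)$ rotated in its plane by the angle $\pi t$. The sum $\sum z_j(t)^2=p^2-q^2$ is constant and non-zero. Therefore $[z(t)]=[z(0)]$ if and only if $z(t)=\pm z(0)$, that is, if and only if $t\in\Z$.
\end{proof}

\begin{lemma}\label{lem:slow}
Let $0<a<1$. Let $G$ be an autonomous Hamiltonian whose critical values are $0$ and $-a$, and which has no non-constant periodic orbit of period at most $1$. Over any ring $R$, if $0\neq b\in H_*(M;R)$ is represented by a cycle in $G^{-1}(-a)$, then $c_R(G,b)=-a$.
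\end{lemma}

\begin{proof}
For $0<s\leq1$, all one-periodic orbits of $sG$ are constant, so their actions lie in $\{0,-sa\}+\Z$. By (S1) and (S2), we have $-sa\leq c_R(sG,b)\leq0$. Since $sa<1$, property (S3) shows that $c_R(sG,b)/s$ equals $0$ or $-a$. This quotient is continuous in $s\in(0,1]$, hence constant.

Choose a Morse function $g$ with $G<g<G+a$. It is negative on $G^{-1}(-a)$. By (S1) and (S5), $c_R(sG,b)\leq c_R(sg,b)<0$ for small $s$. So the constant is $-a$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:quadric}]
The points of $L\cup Q$ are extrema of $H$, with values $0$ and $-a$. Elsewhere $0<f'(F)<1$, so by Lemma \ref{lem:period} every other orbit of $H$ has minimal period $1/f'(F)>1$. Apply Lemma \ref{lem:slow} to $G=H$ and $b=[Q]=2u\neq0$.
\end{proof}

\subsection{Hamiltonian loops}\label{sec:loops}

A more general comparison between the norms on $\Ham$ and on its universal cover appears in \cite{JK}, where it is credited to Shelukhin. On $\C P^n$ a parity argument suffices.

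\begin{proof}[Proof of Proposition \ref{prop:loop}]
The function $g([z])=\sum_j j|z_j|^2$, $|z|=1$, is Morse, and all its critical points have even index. Put $G=P\#\delta g$ with $\delta>0$ small. The fixed points of $\phi_G=\phi_{\delta g}$ are these critical points, and $\det(\id-d\phi_G)>0$ at each of them. This sign determines the parity of the Conley--Zehnder index, so the Floer differential of $G$ vanishes. Thus
\[
CF_{2n}(G;\Z)\cong QH_{2n}(M;\Z)\cong\Z ,
\]
and there is exactly one capped orbit of degree $2n$. Its action equals $c_R(G,[M])$, whatever the ring $R$. The same reasoning applies to $\ol G$. Hence $\gamma_R(G)=\gamma_\C(G)\leq1$ by Theorem \ref{thm:field}. Now let $\delta\to0$ and use (S1).
\end{proof}

This completes the proofs of Theorems \ref{thm:main} and \ref{thm:growth}.

\section{Discussions}

Nothing in this section is needed above.

\subsection{Question of Hingston}

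A symplectic version of a question of Hingston asks whether a non-zero multiple of $[M]$ can have a smaller spectral invariant than $[M]$ itself. It is answered affirmatively in \cite{KS}. Our estimates exhibit the multiple explicitly. We have $[Q]^{n+1}=2^{n+1}T^{-1}[M]$, and multiplication by $T$ raises actions by $1$. So for $a>\frac1{n+1}$ and $G=(n+1)H$, inequalities \eqref{eq:power} and \eqref{eq:plus} give
\[
c_\Z(G,2^{n+1}[M])\leq1-(n+1)a<0\leq c_\Z(G,[M]).
\]

\subsection{Avoiding Lagrangian Floer theory when $n\geq4$}

Theorem \ref{thm:RP} is the only input from Lagrangian Floer theory. For $n\geq4$ it can be replaced by a second application of Lemma \ref{lem:slow}, at the price of a smaller growth rate.

Let $a>\frac14$ and $d=\lfloor n/2\rfloor$. A generic complex linear subspace of codimension $d$ meets $\R P^{2d}\subset L$ transversally in one point. So over $\F_2$ the class $b=[\R P^{2d}]$ equals $u^{n-d}$. Lemma \ref{lem:slow}, applied to $-H-a$, gives $c_{\F_2}(-H,b)=0$.

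For $1\leq s\leq2$, the non-constant one-periodic orbits of $-sH=sf(F)$ are the loops \eqref{eq:orbit} on a level $F=r$ with $sf'(r)=1$. Letting $p$ and $q$ approach each other contracts such a loop to a point of $Q$ through one-periodic orbits of $F$, and sweeps out a capping $w$. The action of $F$ is constant along this family, so $r-\int w^*\omega=\frac12$. The action for $-sH$ is therefore $sf(r)+\frac12-r$. This is at least $a$ because $f'<1$, and at most $\frac12$ because $f(r)\leq rf'(r)$. The constant orbits have actions $0$ and $sa$ modulo $\Z$. Thus all actions lie in $\Z\cup([a,2a]+\Z)$, a set in which $0$ is isolated. By (S1) and (S3), it follows that $c_{\F_2}(-2H,b)=0$.

Arguing as for \eqref{eq:minus}, we get
\[
c_R(2kH,[M])\geq c_{\F_2}(2kH,[M])\geq-\frac{k(n-d)}{n+1}.
\]
Together with \eqref{eq:minus} and Proposition \ref{prop:loop}, this yields
\[
\gamma_R(\phi_H^{2k})\geq k\Big(2a-\frac{n-d+2}{n+1}\Big)-1 .
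\]
For $a$ close to $\frac12$, the slope is positive as soon as $d\geq2$. For $n=2,3$ this variant gives no growth, and we rely on Theorem \ref{thm:RP}.

\end{document}
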